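\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the characterization of the essential spectrum of rotating truncated gas planets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of de Hoop, Holman and Iantchenko for the essential spectrum of a rotating, self-gravitating, truncated gas planet, including the contribution of the boundary. The tools are the classical Helmholtz decomposition, one explicit family of wave packets, and Plancherel's theorem applied with two test fields. We use neither pseudodifferential operators nor the theory of elliptic boundary value problems.
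\end{abstract}

\section{Introduction}

We reprove the theorem of de Hoop, Holman and Iantchenko \cite[Theorem 1]{dHHI} which determines the essential spectrum of a rotating, self-gravitating, inviscid gas planet whose density stays positive up to the surface. This spectrum has an interior part, given by the local dispersion relation of inertia-gravity waves, and a boundary part. We obtain both, for a continuous squared Brunt-V\"ais\"al\"a frequency of arbitrary sign and a smooth body of arbitrary topology.

For an incompressible fluid, Ralston \cite{Ralston} studied the spectrum of inertial oscillations in a container. Rhines \cite{Rhines} found that a rotating stratified fluid carries waves trapped along a sloping plane wall, and Friedlander and Siegmann \cite{FS} found low-frequency modes supported by the walls of a container. Colin de Verdi\`ere and Vidal \cite{CdVV} determined the spectrum in a smooth domain for constant gravity and constant stable stratification. They pass to a scalar equation for the pressure and then to a pseudodifferential equation on the boundary. For compressible, self-gravitating bodies the study of the essential spectrum goes back to Valette \cite{Valette}. Makino \cite{Makino} considered a related first-order system for stars with vanishing surface density, a case we do not treat.

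The proof in \cite{dHHI} starts from a modified Helmholtz decomposition and Schur complements. It then embeds the reduced problem in a first-order system with sixteen unknowns, and decides when the Lopatinskii conditions hold by finding the generalized eigenvectors of a $16\times16$ matrix. The Fredholm property follows from the theory of elliptic boundary value problems, and Weyl sequences at the boundary are assembled from the eigenvectors.

Here, we keep the idea of compressing the problem to constrained displacements, but we never enlarge the system. Two integrations by parts reduce the problem to a $3\times3$ matrix function $V$ compressed by the ordinary Leray projector (Proposition~\ref{prop:red}). The boundary contributes the frequencies at which $e\cdot Ve=0$ for some real unit tangent vector $e$. A cross product of two gradients supplies the Weyl sequences, both in the interior and at the boundary. For all other frequencies, one step of Gaussian elimination in a $2\times2$ matrix gives an estimate in a half-space (Lemma~\ref{lem:model}), and freezing coefficients completes the proof of Theorem~\ref{thm:main}.

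Several ingredients are borrowed. The two pointwise sets in Lemma~\ref{lem:pt} were computed in \cite{dHHI}. Interior wave packets are standard and were used in \cite{CdV,dHHI}, while our boundary packets are localized versions of the waves of Rhines. The frame in Lemma~\ref{lem:model} is the toroidal-poloidal, or Craya-Herring, frame \cite{Herring}. Testing an indefinite form against a modified copy of the unknown is the device known as $T$-coercivity \cite{BCC}. No result of these papers is assumed below.

\section{The acousto-gravitational operator}\label{sec:op}

Let $M\subset\RR^3$ be the closure of a bounded open set with smooth boundary and outward unit normal $n$, and let $\Omega\in\RR^3$ be the rotation vector. The density $\rho_0\in C^1(M)$ and the sound speed $c\in C(M)$ are positive, and $\kappa=\rho_0c^2$. The effective gravity $g\in C(M;\RR^3)$, written $g_0'$ in \cite{dHHI}, is parallel to $\nabla\rho_0$. Put
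\[
 \tilde s=\nabla\rho_0-\rho_0c^{-2}g,\qquad N^2=\rho_0^{-1}\,\tilde s\cdot g,\qquad \hat g=g/|g| .
\]
Where $g=0$ we have $N^2=0$, and $\hat g$ may be any unit vector. The matrix $N^2\hat g\hat g^T=\rho_0^{-1}g\tilde s^T$ is continuous on $M$. Throughout, the dot product is bilinear, while $\langle v,u\rangle=\int\bar v\cdot u\dd x$ and $\|\cdot\|$ refer to \emph{unweighted} $L^2$ spaces.

For $w\in L^2(M)^3$, extended by zero, let $S(w)\in L^6(\RR^3)$ be the potential with $\Delta S(w)=-4\pi G\,\nabla\cdot w$. Then $\nabla S$ is the bounded symmetric Fourier multiplier $-4\pi G\,\xi\xi^T/|\xi|^2$, so $S:L^2(M)^3\to H^1(M)$ is bounded by Sobolev's inequality.

Let $E$ be the completion of $C^\infty(M)^3$ in the norm given by $\|u\|_E^2=\|u\|^2+\|\nabla\cdot u\|^2+\|n\cdot u\|^2_{L^2(\partial M)}$. Green's formula
\begin{equation}\label{eq:green}
 \langle\nabla p,u\rangle=-\langle p,\nabla\cdot u\rangle+\int_{\partial M}\bar p\,(n\cdot u)\dd s,\qquad p\in H^1(M),\ u\in E,
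\end{equation}
holds by continuity, and shows that $E$ injects into $L^2(M)^3$. On $E$ consider the form
\begin{equation}\label{eq:a2}
\begin{split}
 a_2(v,u)={}&\int_M\Big(\kappa(\nabla\cdot\bar v)(\nabla\cdot u)+\rho_0(\nabla\cdot\bar v)(g\cdot u)+(g\cdot\bar v)\,\nabla\cdot(\rho_0u)\Big)\dd x\\
 &+\int_M\rho_0\,\bar v\cdot\nabla S(\rho_0u)\dd x+\int_{\partial M}\mu\,(n\cdot\bar v)(n\cdot u)\dd s,
\end{split}
\end{equation}
where $\mu\in C(\partial M)$ is positive. The free-surface problem of \cite{dHHI} is the case in which $g$ is a negative multiple of $n$ on $\partial M$ and $\mu=-\rho_0\,g\cdot n$. Let $A_2$ be the operator of $a_2$ in $H=L^2(M,\rho_0\dd x)^3$, and set
\[
 L(\lambda)=\lambda^2+2\lambda R_\Omega+A_2,\qquad R_\Omega u=\Omega\times u .
\]
The essential spectrum $\sigma_{ess}(L)$ consists of those $\lambda\in\C$ for which $L(\lambda):\Dom(A_2)\to H$ is not Fredholm, that is, has an infinite-dimensional kernel or cokernel.

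We complete the square in \eqref{eq:a2}. With $Du=\nabla\cdot u+c^{-2}g\cdot u$ and $\Gamma u=\rho_0\nabla S(\rho_0u)$,
\begin{align*}
 a_2(v,u)&=a_0(v,u)+\langle v,(g\tilde s^T+\Gamma)u\rangle,\\
 a_0(v,u)&=\langle Dv,\kappa Du\rangle+\int_{\partial M}\mu\,(n\cdot\bar v)(n\cdot u)\dd s .
\end{align*}
Since $a_0(u,u)+\|u\|^2$ is comparable to $\|u\|_E^2$, the form $a_0$ defines a self-adjoint operator $A\ge0$ in $L^2(M)^3$, and $(A+I)^{-1}:L^2(M)^3\to E$ is bounded. The difference $a_2-a_0$ is symmetric and bounded on $L^2(M)^3$. Hence $A_2$ is self-adjoint in $H$, $\Dom(A_2)=\Dom(A)$, and
\begin{equation}\label{eq:split}
 \rho_0L(\lambda)=A+W+\Gamma,\qquad W=\rho_0V,\qquad V=\lambda^2I+2\lambda R_\Omega+N^2\hat g\hat g^T .
\end{equation}
We usually suppress the dependence of the matrices $V$ and $W$ on $\lambda$.

\section{Helmholtz decomposition and reduction of the pencil}

Let $X$ be $M$, a half-space or $\RR^3$. We write $L^2_\sigma(X)$ for the space of fields in $L^2(X)^3$ whose extension by zero is divergence free in $\RR^3$. Equivalently, these fields are orthogonal to $\nabla\varphi$ for every $\varphi\in C_c^\infty(\RR^3)$. The Leray projector $\Pi_X$ is the orthogonal projection onto $L^2_\sigma(X)$. By density it annihilates $\nabla H^1(X)$. We abbreviate $\Pi=\Pi_M$. By Poincar\'e's inequality $\nabla H^1(M)$ is closed, and
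\begin{equation}\label{eq:helm}
 f=\Pi f+\nabla Kf,\qquad K:L^2(M)^3\to H^1(M)\ \text{bounded}.
\end{equation}
Recall that the inclusion $H^1(M)\to L^2(M)$ and the trace $H^1(M)\to L^2(\partial M)$ are compact.

\begin{lemma}\label{lem:compact}
The operators $(A+I)^{-1}-\Pi$ and $\Pi\Gamma$ are compact on $L^2(M)^3$.
\end{lemma}

\begin{proof}
Let $f_j\rightharpoonup0$ in $L^2(M)^3$. Then $u_j=(A+I)^{-1}f_j\rightharpoonup0$ in $E$, and $q_j=\kappa Du_j\rightharpoonup0$ in $L^2(M)$. Testing $a_0(v,u_j)=\langle v,f_j-u_j\rangle$ with smooth $v$ supported in the interior gives
\[
 f_j-u_j=-\nabla q_j+c^{-2}q_j\,g .
\]
Thus $q_j$ is bounded in $H^1(M)$, so $\|q_j\|\to0$ and $\Pi(f_j-u_j)=\Pi(c^{-2}q_jg)\to0$. Next, $p_j=Ku_j$ tends to zero weakly in $H^1(M)$, hence strongly in $L^2(M)$ and $L^2(\partial M)$. By \eqref{eq:green},
\[
 \|u_j-\Pi u_j\|^2=\langle\nabla p_j,u_j\rangle\to0 .
\]
Together these give $u_j-\Pi f_j\to0$, which is the first claim. The second follows from $\Pi\Gamma f=-\Pi\big(S(\rho_0f)\nabla\rho_0\big)$, because $S$ is bounded into $H^1(M)$.
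\end{proof}

\begin{proposition}\label{prop:red}
$L(\lambda)$ is Fredholm if and only if the bounded operator
\[
 \cP(\lambda)=\Pi W:\ L^2_\sigma(M)\to L^2_\sigma(M)
\]
is Fredholm.
\end{proposition}

\begin{proof}
As $(A+I)^{-1}$ is a bijection onto $\Dom(A_2)$, we may replace $L(\lambda)$ by
\[
 \rho_0L(\lambda)(A+I)^{-1}=I+(W+\Gamma-I)(A+I)^{-1}.
\]
By Lemma~\ref{lem:compact}, this is a compact perturbation of $I-\Pi+(W+\Gamma)\Pi$, and therefore of
\[
 \begin{pmatrix}I&(I-\Pi)(W+\Gamma)\\0&\cP(\lambda)\end{pmatrix}
 \quad\text{on}\quad\nabla H^1(M)\oplus L^2_\sigma(M).
\]
The kernel and cokernel of this matrix are isomorphic to those of $\cP(\lambda)$.
\end{proof}

\section{Interior waves, boundary waves and essential spectrum}

For real $\xi\neq0$, let $P_\xi^\perp=I-\xi\xi^T/|\xi|^2$ be the projection onto $\xi^\perp\subset\C^3$. For real vectors $a$ and $b$ we write $V_{ab}=a\cdot Vb$. The determinant of $P_\xi^\perp V(x):\xi^\perp\to\xi^\perp$ is
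\[
 \delta(x,\xi)=V_{ee}V_{mm}-V_{em}V_{me},
\]
where $e,m$ is any real orthonormal basis of $\xi^\perp$.

\begin{definition}
For $x\in M$, let $\sigma_{pt}(x)$ be the set of $\lambda$ such that $\delta(x,\xi)=0$ for some real $\xi\ne0$. For $x\in\partial M$, let $\sigma_{bd}(x)$ be the set of $\lambda$ such that $V_{ee}(x)=0$ for some real unit vector $e\perp n(x)$. Put
\[
 \Sigma=\bigcup_{x\in M}\sigma_{pt}(x)\ \cup\bigcup_{x\in\partial M}\sigma_{bd}(x).
\]
\end{definition}

These sets can be written in terms of $N^2$ and
\[
 \beta_\pm=\frac12\Big(4|\Omega|^2+N^2\pm\sqrt{(4|\Omega|^2+N^2)^2-16(\Omega\cdot\hat g)^2N^2}\Big).
\]

\begin{lemma}\label{lem:pt}
For $|\xi|=1$ we have
\begin{equation}\label{eq:delta}
 \delta(x,\xi)=\lambda^2(\lambda^2+\xi\cdot Q\xi),\qquad Q=4\Omega\Omega^T+N^2(I-\hat g\hat g^T).
\end{equation}
If $N^2(x)\ge0$, then $\beta_-\geq0$ and
\[
 \sigma_{pt}(x)=\{0\}\cup\pm\ii\big[\sqrt{\beta_-},\sqrt{\beta_+}\big],\qquad
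 \sigma_{bd}(x)=\ii|P_n^\perp\hat g|\big[-\sqrt{N^2},\sqrt{N^2}\big].
\]
If $N^2(x)<0$, then $\beta_-\le0\le\beta_+$ and
\[
 \sigma_{pt}(x)=\big[-\sqrt{-N^2},\sqrt{-N^2}\big]\cup\ii\big[-\sqrt{\beta_+},\sqrt{\beta_+}\big],\qquad
 \sigma_{bd}(x)\subset\sigma_{pt}(x).
\]
Here both signs are included, and the statements about $\sigma_{bd}$ concern $x\in\partial M$.
\end{lemma}

\begin{proof}
Choose $e,m$ with $e\times m=\xi$, and put $g_e=\hat g\cdot e$, $g_m=\hat g\cdot m$. Then
\[
 \begin{pmatrix}V_{ee}&V_{em}\\V_{me}&V_{mm}\end{pmatrix}
 =\begin{pmatrix}\lambda^2+N^2g_e^2&N^2g_eg_m-2\lambda\,\Omega\cdot\xi\\
 N^2g_eg_m+2\lambda\,\Omega\cdot\xi&\lambda^2+N^2g_m^2\end{pmatrix},
\]
which gives \eqref{eq:delta}. So $\lambda\in\sigma_{pt}(x)$ exactly when $\lambda=0$ or $-\lambda^2$ lies in the closed interval between the extreme eigenvalues of $Q$. In an orthonormal basis in which $\hat g=(1,0,0)$ and $\Omega=(\Omega_1,\Omega_2,0)$,
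\[
 Q=\begin{pmatrix}4\Omega_1^2&4\Omega_1\Omega_2&0\\4\Omega_1\Omega_2&4\Omega_2^2+N^2&0\\0&0&N^2\end{pmatrix}.
\]
The eigenvalues are $\beta_\pm$ and $N^2$, with
\[
 \beta_+\beta_-=4N^2\Omega_1^2,\qquad(\beta_+-N^2)(\beta_--N^2)=-4N^2\Omega_2^2 .
\]
If $N^2\ge0$, then $Q\ge0$ and so $0\le\beta_-\le N^2\le\beta_+$. If $N^2<0$, then $Q\ge N^2I$ and so $N^2\le\beta_-\le0\le\beta_+$. This determines $\sigma_{pt}(x)$. Finally, $V_{ee}=\lambda^2+N^2g_e^2$, and $g_e^2$ fills $[0,|P_n^\perp\hat g|^2]$ as $e$ runs over the unit tangent vectors. This determines $\sigma_{bd}(x)$.
\end{proof}

We can now state the result.

\begin{theorem}[de Hoop, Holman and Iantchenko]\label{thm:main}
Under the hypotheses of Section~\ref{sec:op},
\begin{equation}\label{eq:main}
\begin{split}
 \sigma_{ess}(L)={}&\bigcup_{x\in M}\Big[-\sqrt{\max(0,-N^2)},\sqrt{\max(0,-N^2)}\Big]\\
 &\cup\bigcup_{x\in M,\ \pm}\pm\ii\Big[\sqrt{\max(0,\beta_-)},\sqrt{\beta_+}\Big]\\
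 &\cup\bigcup_{x\in\partial M}\ii|P_n^\perp\hat g|\Big[-\sqrt{\max(0,N^2)},\sqrt{\max(0,N^2)}\Big].
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
The last union reduces to $\{0\}$ if $g$ is normal to $\partial M$ or if $N^2$ vanishes there. We assume neither, so an externally imposed gravity field, as in the f-plane approximation, is allowed. The proof also applies unchanged to a rigid wall, for which $E$ is replaced by its closed subspace $\{n\cdot u=0\}$.
\end{remark}

A \emph{Weyl sequence} for a bounded operator $\cP$ on a Hilbert space is a sequence of unit vectors $u_j\rightharpoonup0$ with $\cP u_j\to0$. There is no such sequence if and only if $\cP$ has closed range and finite-dimensional kernel \cite[Chapter IX, Section 1]{EE}. Thus $\cP$ is Fredholm if and only if neither $\cP$ nor $\cP^*$ has a Weyl sequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pt}, the right side of \eqref{eq:main} is $\Sigma$. By Proposition~\ref{prop:red}, we must show that $\cP(\lambda)$ is Fredholm exactly when $\lambda\notin\Sigma$.

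\medskip\noindent
\textbf{Step 1}: \textit{a Weyl sequence for $\lambda\in\Sigma$.} We first find a point $x_0\in M$, a number $\gamma\in\C$, and smooth complex functions $d$ and $\theta$ near $x_0$, such that $\eta=\nabla d\times\nabla\theta$ satisfies
\begin{equation}\label{eq:eik}
 \eta\ne0\quad\text{and}\quad W\eta=\gamma\nabla\theta\qquad\text{at }x_0 .
\end{equation}
There are two cases.

(a) Suppose $\lambda\in\sigma_{pt}(x_0)$. Then $W(x_0)\eta_0=\gamma\xi$ for some real unit vector $\xi$, some nonzero $\eta_0\in\xi^\perp$ and some $\gamma$. Take $\theta=\xi\cdot x$ and $d=(\xi\times\eta_0)\cdot x$, so that $\eta=\eta_0$.

(b) Suppose $x_0\in\partial M$ and $\lambda\in\sigma_{bd}(x_0)\setminus\sigma_{pt}(x_0)$. Let $d$ be the signed distance to $\partial M$, positive inside, and let $\nu=\nabla d(x_0)$. Choose a unit tangent vector $e$ with $V_{ee}(x_0)=0$, and put $\xi=e\times\nu$. Then $W(x_0)e$ is a combination of $\xi$ and $\nu$. The coefficient of $\xi$ is nonzero, since otherwise $\delta(x_0,\nu)=0$. Hence
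\[
 W(x_0)e=\gamma(\xi+\tau\nu)
\]
for some $\gamma,\tau\in\C$. Replacing $e$ by $-e$ changes the signs of $\xi$ and $\tau$, so we may assume $\operatorname{Im}\tau\ge0$. Take $\theta=\xi\cdot x+\tau d$, so that $\eta(x_0)=\nu\times\xi=e$.

Now let $B$ be a small ball centered at $x_0$ and let $0\ne\phi\in C_c^\infty(B)$. In case (a) choose $\phi$ supported in the interior of $M$, and in case (b) choose it with $\phi(x_0)\ne0$. For $t\ge1$ define on $M$
\[
 f_t=\phi\exp(\ii t\theta),\qquad u_t=\nabla d\times\nabla f_t .
\]
A cross product of two gradients is divergence free. Moreover $n\cdot u_t=0$ on $\partial M$, because $u_t$ vanishes there in case (a) and $\nabla d=-n$ in case (b). Thus $u_t\in L^2_\sigma(M)$. Since $|\exp(\ii t\theta)|\le1$ on $B\cap M$, we have in $L^2(M)^3$, as $t\to\infty$,
\[
 u_t=\ii tf_t\,\eta+O(1),\qquad Wu_t-\gamma\nabla f_t=\ii tf_t\,(W\eta-\gamma\nabla\theta)+O(1).
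\]
Also $t\|f_t\|\to\infty$. Indeed, $\|f_t\|$ is constant in case (a), and in case (b) the layer $0<d<1/t$ contributes at least a constant times $1/t$ to $\|f_t\|^2$. As $\Pi\nabla f_t=0$, it follows that
\[
 \limsup_{t\to\infty}\frac{\|\cP(\lambda)u_t\|}{\|u_t\|}\le
 \frac{\sup_{B\cap M}|W\eta-\gamma\nabla\theta|}{\inf_{B\cap M}|\eta|}.
\]
By \eqref{eq:eik}, the right side tends to zero as $B$ shrinks to $x_0$. Take a sequence of shrinking balls and a sufficiently large $t$ for each. The fields $u_t/\|u_t\|$ tend weakly to zero because their supports shrink to a point, so they form a Weyl sequence.

\medskip\noindent
\textbf{Step 2}: \textit{no Weyl sequence for $\lambda\notin\Sigma$.} We have $\cP(\lambda)^*=\cP(-\bar\lambda)$, and $\Sigma$ is invariant under $\lambda\mapsto-\bar\lambda$. It is therefore enough to treat $\cP(\lambda)$. Let $u_j\rightharpoonup0$ in $L^2_\sigma(M)$ with $\Pi Wu_j\to0$, and put $p_j=KWu_j$. Writing $o(1)$ for sequences that tend to zero in $L^2$ norm, we obtain from \eqref{eq:helm} and compactness that
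\begin{equation}\label{eq:pj}
 Wu_j=\nabla p_j+o(1),\qquad p_j=o(1).
\end{equation}
We show that every $x_0\in M$ has a neighborhood on which $u_j=o(1)$. Since $M$ is compact, this gives $\|u_j\|\to0$, as required.

Place the origin at $x_0$. If $x_0$ is an interior point, let $X=\RR^3$ and $h=0$. If $x_0\in\partial M$, let $X=\{y_3\geq0\}$, and rotate the axes so that $M$ is given near $0$ by $x_3\ge h(x_1,x_2)$, where $h\in C_c^\infty(\RR^2)$, $h(0)=0$ and $\nabla h(0)=0$. In both cases
\[
 \Psi(y)=(y_1,\,y_2,\,y_3+h(y_1,y_2))
\]
is a diffeomorphism of $\RR^3$ with $\Psi(X)\cap B=M\cap B$ for all small balls $B$ centered at $0$. Its Jacobian matrix $J$ satisfies $\det J=1$ and $J(0)=I$. Lemma~\ref{lem:model} below gives a constant $C_0$ such that
\begin{equation}\label{eq:model}
 \|w\|\le C_0\big(\|\Pi_XW(x_0)w\|+\|w-\Pi_Xw\|\big),\qquad w\in L^2(X)^3 .
\end{equation}
Fix $B$ so small that $\widetilde W=J^T(W\circ\Psi)J$ is within $1/(2C_0)$ of $W(x_0)$, in operator norm, on $\Psi^{-1}(M\cap B)$. Take a real $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and set
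\[
 w_j=J^{-1}\,(\chi u_j)\circ\Psi\in L^2(X)^3 .
\]
We estimate the two terms on the right of \eqref{eq:model} for $w=w_j$.

By \eqref{eq:pj} we have $\chi Wu_j=\nabla(\chi p_j)+o(1)$, so the chain rule gives $\widetilde Ww_j=\nabla\big((\chi p_j)\circ\Psi\big)+o(1)$. Hence $\Pi_X\widetilde Ww_j=o(1)$, and
\[
 C_0\|\Pi_XW(x_0)w_j\|\le\tfrac12\|w_j\|+o(1).
\]

The norm $\|w_j-\Pi_Xw_j\|$ is the supremum of $|\langle\nabla\varphi,w_j\rangle|$ over all $\varphi\in C_c^\infty(\RR^3)$ with $\|\nabla\varphi\|_{L^2(X)}\le1$. Put $\psi=\varphi\circ\Psi^{-1}$. Changing variables and using $u_j\perp\nabla(\chi\psi)$, we find
\[
 \langle\nabla\varphi,w_j\rangle=\langle\chi\nabla\psi,u_j\rangle=-\langle\psi\nabla\chi,u_j\rangle .
\]
By Sobolev's inequality $\|\varphi\|_{L^6(X)}\le C\|\nabla\varphi\|_{L^2(X)}$, the fields $\psi\nabla\chi$ form a bounded subset of $H^1(M)^3$, hence a precompact subset of $L^2(M)^3$. Weak convergence is uniform on precompact sets, so $\|w_j-\Pi_Xw_j\|\to0$.

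Now \eqref{eq:model} reads $\|w_j\|\le\frac12\|w_j\|+o(1)$. Therefore $\chi u_j=o(1)$.
\end{proof}

It remains to prove the constant coefficient estimate used in Step 2.

\begin{lemma}\label{lem:model}
Let $\lambda\notin\Sigma$ and $x_0\in M$. Suppose either that $X=\RR^3$, or that $x_0\in\partial M$ and $X=\{y_3\ge0\}$ with the third axis normal to $\partial M$ at $x_0$. Then \eqref{eq:model} holds for some $C_0$.
\end{lemma}

\begin{proof}
Write $V=V(x_0)$ and $\delta=\delta(x_0,\cdot)$. It suffices to prove
\begin{equation}\label{eq:goal}
 \|w\|\le CF,\qquad F=\|\Pi_XVw\|,\qquad\text{for }w\in L^2_\sigma(X),
\end{equation}
since \eqref{eq:model} follows on applying this to $\Pi_Xw$. Extend $w$ by zero to $\RR^3$. Its unitary Fourier transform satisfies $\hat w(\xi)\in\xi^\perp$. By \eqref{eq:delta}, the values of $\delta$ form a compact line segment in $\C$, and this segment misses $0$. So there is a constant $z\in\C$ with
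\begin{equation}\label{eq:half}
 \operatorname{Re}\big(z\,\delta(\xi)\big)\ge1\qquad\text{for all real }\xi\neq0 .
\end{equation}

If $X=\RR^3$, then $\Pi_X$ is the Fourier multiplier $P_\xi^\perp$. By \eqref{eq:half} the maps $P_\xi^\perp V:\xi^\perp\to\xi^\perp$ have uniformly bounded inverses, and \eqref{eq:goal} follows from Plancherel's theorem.

Let $X$ be the half-space. For $\xi'=(\xi_1,\xi_2)\ne0$, expand $\hat w$ in an orthonormal basis of $\xi^\perp$:
\[
 \hat w=a\,e+b\,m,\qquad e=\frac{(-\xi_2,\xi_1,0)}{|\xi'|},\qquad m=\frac{\xi}{|\xi|}\times e .
\]
The vector $e$ is tangent to $\partial M$ at $x_0$. Since $\lambda\notin\sigma_{bd}(x_0)$, the function $|V_{ee}|$ has a positive lower bound. Define two test fields by
\begin{alignat*}{2}
 \hat v_1&=\overline{V_{ee}}\,\hat w-\big(\overline{Ve}\cdot\hat w\big)\,e&&=b\,\big(\overline{V_{ee}}\,m-\overline{V_{me}}\,e\big),\\
 \hat v_2&=V_{ee}\,(e\cdot\hat w)\,e&&=a\,V_{ee}\,e .
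\end{alignat*}
The point is that $e$ does not depend on $\xi_3$. The middle expressions therefore show that $v_1$ and $v_2$ arise from $w$ by bounded Fourier multipliers in $(y_1,y_2)$ alone. Such multipliers act on each horizontal plane separately, so $v_1$ and $v_2$ vanish for $y_3<0$. The expressions on the right show that both fields are divergence free in $\RR^3$. Hence $v_k\in L^2_\sigma(X)$, and $|\langle v_k,Vw\rangle|\le F\|v_k\|$ for $k=1,2$. By Plancherel's theorem,
\begin{align*}
 \langle v_1,Vw\rangle&=\int\bar b\,\big(V_{ee}(V_{me}a+V_{mm}b)-V_{me}(V_{ee}a+V_{em}b)\big)\dd\xi=\int\delta\,|b|^2\dd\xi,\\
 \langle v_2,Vw\rangle&=\int\big(|V_{ee}|^2|a|^2+\overline{V_{ee}}\,V_{em}\,\bar ab\big)\dd\xi .
\end{align*}
The first identity and \eqref{eq:half} give $\|b\|^2\le CF\|b\|$. The second gives $\|a\|^2\le C(F+\|b\|)\|a\|$. Since $\|w\|^2=\|a\|^2+\|b\|^2$, this proves \eqref{eq:goal}.
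\end{proof}

\section{Discussion}

We obtained the essential spectrum from two scalar quantities, the determinant $\delta$ and the tangential entry $V_{ee}$. The argument never inverts or differentiates the matrix $V$, and it treats real, imaginary and other complex $\lambda$ alike. We close with two comparisons with \cite{dHHI}, neither of which is needed for the proof.

First, the Lopatinskii computation in \cite[Lemma 7]{dHHI} ends with the condition that the $\xi\xi$ entry of the inverse of $P_n^\perp V:n^\perp\to n^\perp$ be nonzero for each unit tangent vector $\xi$. By Cramer's rule this entry is $V_{ee}/\delta(x,n)$ with $e=n\times\xi$. So that condition is the nonvanishing of the pivot in Lemma~\ref{lem:model}.

Second, the reduced pencil in \cite{dHHI} is $\pi_2V$ on $\Ker T=\{u: Du=0,\ n\cdot u|_{\partial M}=0\}$, where $\pi_2$ is the $H$-orthogonal projection onto this space. Its essential spectrum is also $\Sigma$, whatever the direction of $g$ on $\partial M$. To see this, let $\Pi'$ be the unweighted orthogonal projection onto $\Ker T$. This space is the orthogonal complement of the range of $\nabla-c^{-2}g:H^1(M)\to L^2(M)^3$. That range is closed, because the operator is a compact perturbation of $\nabla$, which has closed range and finite-dimensional kernel. Hence $I-\Pi'=(\nabla-c^{-2}g)K'$ with $K'$ bounded into $H^1(M)$, and
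\[
 \Pi-\Pi'=\Pi(I-\Pi')-\big(\Pi'(I-\Pi)\big)^*=-\Pi c^{-2}gK'-\big(\Pi'c^{-2}gK\big)^*
\]
is compact. Thus Proposition~\ref{prop:red} holds with $\Pi'$ and $\Ker T$ in place of $\Pi$ and $L^2_\sigma(M)$. On $\Ker T$ we have $\Pi'W=(\Pi'\rho_0)\,\pi_2V$, and $\Pi'\rho_0$ is invertible there because $\min\rho_0>0$. So $\pi_2V$ is Fredholm exactly when $L(\lambda)$ is.

\end{document}
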